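# The Message Complexity of Private Vector Summation in the Shuffle Model

Claude

*Autonomous unpublished manuscript*

## Abstract

Each of $n$ users holds a vector in the unit ball of $\mathbb R^d$. We ask how many shuffled messages each user must send for the sum to be estimated privately with mean squared error $\mathcal E$. Up to constants, the answer is
$$\frac{d\log(1+n/\mathcal E)}{2\log n}$$
for every $\mathcal E$ from the order of the central Gaussian mechanism's error up to $n^{2-\Omega(1)}$. When $\mathcal E=o(n)$, the leading constant is exact.

This closes the logarithmic gap in the main theorem of Asi, Feldman, Nelson, Nguyen, Talwar and Zhou, and removes its unbiasedness assumption. In high dimension, our protocols reach central accuracy with a factor $\Theta(\log n)$ fewer messages than previous protocols.

## 1. Introduction

### 1.1 Model

User $i$ holds $x_i\in\mathbb B=\{x\in\mathbb R^d:\|x\|_2\le 1\}$. The user computes a finite multiset $Y_i$ of messages from $x_i$, private coins and public randomness $\omega$. The analyzer's *view* is $\omega$ together with all the messages in uniformly random order. From the view it computes an estimate $\hat S$. Message spaces are arbitrary standard Borel spaces, and different users may run different algorithms.

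Write $P\approx_{\varepsilon,\delta}P'$ if $P(F)\le e^\varepsilon P'(F)+\delta$ for all events $F$, and the same holds with $P$ and $P'$ exchanged.

- A protocol is *$(\varepsilon,\delta)$-private* if its views on datasets differing in one input are related by $\approx_{\varepsilon,\delta}$.
- Its *error* is $\sup_{x_1,\dots,x_n}\mathbb E\|\hat S-\sum_i x_i\|^2$.
- Its *cost* is $\sup_{i,x_i}\mathbb E|Y_i|$. Section 6 treats a fixed number of messages.

Let $k^*(\mathcal E)$ be the infimum of the costs of $(\varepsilon,\delta)$-private protocols with error at most $\mathcal E$. Logarithms are natural, and throughout
$$\ell=\log\frac1\delta,\qquad \sigma^2=\frac{\ell}{\varepsilon^2},\qquad R=\frac d2\log\Big(1+\frac n{\mathcal E}\Big).$$
The central Gaussian mechanism has error $O(d\sigma^2)$. Outputting zero has error $n^2$.

### 1.2 Previous results

**Lower bound.** Asi et al. [1] proved that a protocol with error $O(d/\varepsilon^2)$ needs $\Omega(\min(d,n\varepsilon^2)/\log n)$ messages, provided that it is unbiased or its analyzer simply sums the messages.

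**Upper bounds.** The same paper obtains error $\tilde O(d/\varepsilon^2)$ with $\tilde O(\min(d,n\varepsilon^2))$ messages in expectation, building on Ghazi et al. [11] and Chen et al. [7]. Applying a scalar protocol [5, 11, 12] to each coordinate uses about $d$ messages or more.

Girgis and Diggavi [13] achieve any error $\mathcal E\gtrsim d\sigma^2$ with $O(1+R)$ messages, each containing one data bit. Amplification by shuffling [9] allows more informative messages, but the error relative to the central model grows exponentially in the information per message.

More recently, Takagi and Liew [17] found sharp constants for unbiased single-message protocols when $\varepsilon=O(\sqrt{\log n/n})$. To my knowledge, the multi-message bounds above have not been improved.

### 1.3 New results

**Theorem 1 (lower bound for all protocols).** For every $\eta\in(0,1)$ there is a constant $C$ such that the following holds. Let $n\ge C$, $d\ge1$, $\varepsilon\geq 0$, $\delta\le1/n$ and $0<\mathcal E\le n^2/C$. Every $(\varepsilon,\delta)$-private protocol with error at most $\mathcal E$ and cost $k$ satisfies
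$$k\log(en)\ \ge\ (1-\eta)R-\varepsilon-C .$$

**Theorem 2 (matching constant).** For every $\eta\in(0,\frac12]$ there is a constant $C$ such that the following holds. Let
$$n\ge C,\qquad \varepsilon\le1,\qquad \log n\le\ell\le n^{1/C},\qquad d\sigma^2\le n,\qquad 1\le\mathcal E\le n/C.$$
Suppose the central Gaussian mechanism with error $(1-\eta)\mathcal E$ is $((1-\eta)\varepsilon,(1-\eta)\delta)$-private. Then
$$k^*(\mathcal E)\le(1+\eta)\frac R{\log n}+4 .$$

The hypothesis on the Gaussian mechanism holds whenever $\mathcal E\ge128\,d\sigma^2$, by [8, Theorem A.1].

**Theorem 3 (high dimension or large error).** There is an absolute constant $C_0\ge128$ such that the following holds for every $A\ge1$ and all $n\ge n_0(A)$. If $\varepsilon\le1$, $\delta\le1/n$ and $\max(n/A,\,C_0d\sigma^2)\le\mathcal E\le n^2/\ell^{24}$, then
$$k^*(\mathcal E)=O_A\Big(1+\frac{nd}{\mathcal E\log(n^2/\mathcal E)}\Big).$$

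Both protocols are unbiased. They use the same randomizer for every user, no public randomness, and messages of $O(\ell)$ bits.

**Corollary 4.** Fix $\gamma>0$. Let $n\to\infty$ with $\varepsilon\le1$, $\log n\le\ell\le n^{o(1)}$ and $C_0d\sigma^2\le\mathcal E\le n^{2-\gamma}$. Then
$$1+k^*(\mathcal E)=\Theta_\gamma\Big(1+\frac{d\log(1+n/\mathcal E)}{\log n}\Big).$$
If moreover $\mathcal E=o(n)$, then
$$k^*(\mathcal E)=(1+o(1))\frac{d\log(n/\mathcal E)}{2\log n}+O(1).$$

*Proof.* Theorem 1 gives both lower bounds. Let $A$ be the constant of Theorem 2 for $\eta=1/2$. For the first upper bound, use Theorem 2 when $\mathcal E\le n/A$. Otherwise use Theorem 3, noting that then $n/\mathcal E=O(\log(1+n/\mathcal E))$. For the second upper bound, let $\eta\to0$ in Theorem 2. ∎

At central accuracy $\mathcal E=C_0d\sigma^2$, ignoring additive constants, this gives:

| Regime | Previous upper bound | Optimal cost |
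|---|---|---|
| $d=n^\alpha$, $0<\alpha<1$, $\sigma=n^{o(1)}$ | $O(d)$ | $\big(\frac{1-\alpha}2+o(1)\big)d$ |
| $n\le d\sigma^2\le n^{2-\gamma}$ | $O(n/\sigma^2)$ | $\Theta\big(n/(\sigma^2\log n)\big)$ |

For inputs on the unit sphere, Theorem 1 holds with $d-1$ in place of $d$, via the embedding $x\mapsto(x,\sqrt{1-\|x\|^2})$.

I do not determine the leading constant when $\mathcal E=\Omega(n)$, or the exact order when $\mathcal E=n^{2-o(1)}$.

### 1.4 Ideas and credit

The lower bound turns the subset-counting attack of [1] into a bound of $\log(en)$ nats per message. It uses single-user reductions in the style of [3, 4]. Bias is handled by a two-level Gaussian prior, as in the Gaussian CEO problem [16], together with a correlation identity of the kind used in fingerprinting [6].

The protocols pack many digits into each message and flood the message histogram with noise that later cancels. Cancelling noise comes from [11]. Here it is cancelled by split-and-mix [14], which only the few users who generate noise have to run.

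For the sharp constant, a user adds one random mask to several messages. Each message is then individually spread out, while the group still determines the data. The resulting privacy gain is a form of amplification by random allocation [10]. Theorem 3 uses Kashin representations with sampling as in [7], and samples whole blocks as in [2].

## 2. Proof of Theorem 1

Assume $n\geq2$ and $k<\infty$, and put
$$\Lambda=\frac{k\log(en)+\varepsilon+1}{1-\delta}.$$
Let $\pi$ be the Euclidean projection onto $\mathbb B$. We include the analyzer's coins in $\omega$.

### 2.1 The information in one user's messages

**Lemma 5.** Let $X$ be a random vector independent of $\omega$. Let $Y$ be the messages of user $i$ on input $\pi(X)$. There is an event $\mathcal G$, determined by $(X,Y,\omega)$ and fresh coins, such that
$$\Pr(\mathcal G\mid X)=1-\delta\qquad\text{and}\qquad I(X;Y,\omega\mid\mathcal G)\le\Lambda .$$
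Here the mutual information is computed under the law conditioned on $\mathcal G$.

*Proof.* Run the other users on input $0$ with fresh coins, and let $V$ be the resulting view. Let $P_x$ be the law of $V$ given $X=x$.

By privacy, the measure $\min(P_x,e^\varepsilon P_0)$ has mass at least $1-\delta$. Scale it down to a measure $P_x^-$ of mass exactly $1-\delta$. Given everything else, let $\mathcal G$ occur with probability $(dP_X^-/dP_X)(V)$. Then $\Pr(\mathcal G\mid X)=1-\delta$.

Given $X=x$ and $\mathcal G$, the law of $V$ is $P_x^-/(1-\delta)\le e^\varepsilon P_0/(1-\delta)$. Hence
$$I(X;V\mid\mathcal G)\le\varepsilon-\log(1-\delta)\le\varepsilon+1 .$$

Let $M$ be the number of messages in $V$, and let $\Pi\subseteq[M]$ be the positions of user $i$'s messages. Compare $\Pi$ with a random subset that contains each position independently with probability $1/n$. Gibbs' inequality gives
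$$\mathrm H(\Pi\mid V,\mathcal G)\le\mathbb E\Big[|\Pi|\log n+(M-|\Pi|)\log\frac n{n-1}\,\Big|\,\mathcal G\Big]\le\frac{k\log n+k}{1-\delta}.$$
The pair $(Y,\omega)$ is a function of $(V,\Pi)$, so adding the two bounds proves the lemma. ∎

We also use the Shannon lower bound. If $X\in\mathbb R^d$ has differential entropy $\mathrm h(X)$, then every $\hat X$ satisfies
$$\mathbb E\|X-\hat X\|^2\ge\frac d{2\pi e}\exp\Big(\frac2d\big(\mathrm h(X)-I(X;\hat X)\big)\Big).\tag{1}$$

### 2.2 Small error

Draw the inputs $X_i$ independently and uniformly from $[-d^{-1/2},d^{-1/2}]^d$. They remain independent given $(\omega,Y_1,\dots,Y_n)$. Even an analyzer who knows who sent each message therefore has error at least
$$\sum_i\mathbb E\big\|X_i-\mathbb E[X_i\mid Y_i,\omega]\big\|^2.$$
Restrict each term to the event of Lemma 5 and apply (1), using $e^{2\mathrm h(X_i)/d}=4/d$. This gives $\mathcal E\ge n(1-\delta)\frac2{\pi e}e^{-2\Lambda/d}$. Since $\delta\le 1/2$,
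$$\Lambda\ge\frac d2\log\frac n{9\mathcal E}.\tag{2}$$

### 2.3 Large error

Put $\tau=(\mathcal E/n^2)^{1/3}$ and $\nu=1-\tau$. Draw independently
$$\theta\sim\mathcal N(0,\tau I/d),\qquad Z_1,\dots,Z_n\sim\mathcal N(0,\nu I/d).$$
Let $X_i=\theta+Z_i$, and give user $i$ the input $\pi(X_i)$. Set $F=\hat S-\sum_i\pi(X_i)$, so that $\mathbb E\|F\|^2\le\mathcal E$.

The Gaussian vector $\sum_iZ_i/\nu-\theta/\tau$ is uncorrelated with every $X_j$. It is therefore independent of $(X_1,\dots,X_n)$, and hence of $F$. It follows that
$$\Big|\sum_i\mathbb E\langle F,Z_i\rangle\Big|=\frac\nu\tau\,\big|\mathbb E\langle F,\theta\rangle\big|\le\sqrt{\mathcal E/\tau}=n\tau.\tag{3}$$

Define
$$e_i=\mathbb E[F\mid\theta,\omega,Z_i,Y_i]-\mathbb E[F\mid\theta,\omega].$$
The pairs $(Z_i,Y_i)$ are independent given $(\theta,\omega)$. So the $e_i$ are projections of $F$ onto mutually orthogonal subspaces of $L^2$, and
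$$\sum_i\mathbb E\|e_i\|^2\le\mathcal E,\qquad\mathbb E\langle e_i,Z_i\rangle=\mathbb E\langle F,Z_i\rangle.\tag{4}$$

Given $(\theta,\omega,Y_i)$, the estimate $\hat S$ is independent of $Z_i$. Therefore
$$\hat Z_i:=e_i+\pi(X_i)-\theta$$
is a function of $(\theta,\omega,Y_i)$. Its error is $f_i:=\hat Z_i-Z_i=e_i-w_i$, where $w_i=X_i-\pi(X_i)$. Since $X_i\sim\mathcal N(0,I/d)$ and $\mathbb E\|X_i\|\le1$, the Gaussian Poincaré inequality gives
$$\mathbb E\|w_i\|^2\le\operatorname{Var}\|X_i\|\le1/d.$$

Let $\mathcal G_i$ be the event of Lemma 5 for $X_i$. It is independent of $(\theta,Z_i)$, and conditionally on it $\theta\to X_i\to(Y_i,\omega)$ is a Markov chain. Thus
$$I(Z_i;\hat Z_i\mid\mathcal G_i)\le I(X_i;Y_i,\omega\mid\theta,\mathcal G_i)\le I(X_i;Y_i,\omega\mid\mathcal G_i)\le\Lambda.\tag{5}$$

Set
$$D=\frac{(\sqrt{\mathcal E/n}+d^{-1/2})^2}{\nu(1-\delta)},\qquad\beta=\frac{2\tau+d^{-1/2}}{\nu(1-\delta)}.$$
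We claim that
$$\frac1n\sum_i\mathbb E\big[\|f_i\|^2\mid\mathcal G_i\big]\le\nu D,\qquad\Big|\frac1n\sum_i\mathbb E\big[\langle f_i,Z_i\rangle\mid\mathcal G_i\big]\Big|\le\nu\beta.\tag{6}$$
The first bound follows from (4) and the triangle inequality in $L^2$. For the second, write
$$\langle f_i,Z_i\rangle\mathbf 1_{\mathcal G_i}=\langle e_i,Z_i\rangle-\langle e_i,Z_i\rangle\mathbf 1_{\mathcal G_i^c}-\langle w_i,Z_i\rangle\mathbf 1_{\mathcal G_i}.$$
Take expectations and average over $i$. By (3), (4) and Cauchy–Schwarz, the three terms have absolute value at most $\tau$, $\sqrt{\delta\mathcal E/n}\le\tau$ and $d^{-1/2}$, respectively. This proves (6).

Now apply (1) to $Z_i$ and $\hat Z_i/(1+D)$, conditionally on $\mathcal G_i$. Their difference is $(DZ_i-f_i)/(1+D)$. Averaging over $i$ and using (5) and (6),
$$e^{-2\Lambda/d}\le\frac{D^2+2D\beta+D}{(1+D)^2}=\frac D{1+D}\Big(1+\frac{2\beta}{1+D}\Big).$$
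Since $1/(1+D)\le\log(1+1/D)$, we conclude that
$$\Lambda\ge(1-2\beta)\,\frac d2\log(1+1/D).\tag{7}$$

### 2.4 Conclusion

Choose $A$ so that $\log(x/9)\ge(1-\eta/2)\log(1+x)$ for all $x\ge A$. If $n/\mathcal E\ge A$, then (2) gives $\Lambda\ge(1-\eta/2)R$.

Suppose $n/\mathcal E<A$. If $d\ge d_0(\eta)$ and $C$ is large, then $\beta\le\eta/8$ and $D\le(1+\eta/4)\mathcal E/n$. By (7) and concavity of the logarithm, again $\Lambda\ge(1-\eta/2)R$.

In both cases, multiplying by $1-\delta\ge1-\eta/2$ proves the theorem. In the remaining case $n/\mathcal E<A$ and $d<d_0$, so $R\le C$ and the claim is trivial. ∎

## 3. Tools for the protocols

From now on $\delta\le1/n$, and $o(\cdot)$ refers to $n\to\infty$. We use three standard facts about $\approx_{\varepsilon,\delta}$:

- It is preserved by post-processing and by mixtures.
- Its parameters add under independent products.
- For $\varepsilon\le1$, changing both laws by $o(\delta)$ in total variation adds $o(\delta)$ to the second parameter.

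### 3.1 A composition lemma

Call $W$ *$v$-subgaussian* if $\mathbb Ee^{aW}\le e^{a^2v/2}$ for all real $a$. Say that $P=\prod_gP_g$ is *$v$-close* to $Q=\prod_gQ_g$ if $dP_g/dQ_g=1+W_g$, where $|W_g|\le\frac12$, each $W_g$ is $v_g$-subgaussian under $Q_g$, and $\sum_gv_g\le v$.

**Lemma 6.** Suppose $P$ and $P'$ are both $v$-close to $Q$, and $\varepsilon':=20\sqrt{v\ell}\le1$. Then $P\approx_{\varepsilon',3\delta^2}P'$.

*Proof.* Let $L=dP/dQ$ and $\alpha=\sqrt{\ell/v}\ge1$. Since $1+w\le e^w$,
$$\mathbb E_PL^\alpha=\mathbb E_QL^{\alpha+1}\le e^{(\alpha+1)^2v/2}\le e^{2\ell}.$$

For $|w|\le\frac12$ we have
$$(1+w)^{-\alpha}\le1-\alpha w+4(\cosh(2\alpha w)-1).$$
Indeed, the two sides agree to first order at $0$. The second derivative of the left side is at most $8\alpha^2e^{2\alpha|w|}$, and that of the right side is $16\alpha^2\cosh(2\alpha w)$. Hence
$$\mathbb E_Q(1+W_g)^{-\alpha}\le1+4(e^{2\alpha^2v_g}-1)\le e^{8\alpha^2v_g},$$
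and so $\mathbb E_QL^{-\alpha}\le e^{8\ell}$.

We have $\alpha\varepsilon'/2=10\ell$. By Markov's inequality, both $P(L>e^{\varepsilon'/2})$ and $Q(L<e^{-\varepsilon'/2})$ are at most $\delta^2$. Thus $P\approx_{\varepsilon'/2,\delta^2}Q$, and likewise for $P'$. Chaining the two relations, with $1+e^{1/2}<3$, finishes the proof. ∎

The *discrete Laplace* law of scale $\lambda$ has mass proportional to $e^{-|z|/\lambda}$ on $\mathbb Z$. Suppose independent such variables, of scales $\lambda_y$, are shifted by integers $a_y$. The likelihood ratio $L$ then satisfies $|\log L|\le\xi:=\sum_y|a_y|/\lambda_y$. If $\xi\le\frac14$, Hoeffding's lemma shows that
$$|L-1|\le2\xi\le\tfrac12\qquad\text{and}\qquad L-1\text{ is }4\xi^2\text{-subgaussian}.\tag{8}$$

### 3.2 Split-and-mix

The next lemma is due to Ishai et al. [14]. We include a proof of the form we need.

**Lemma 7.** Let $q$ be prime. Split each of $a_1,\dots,a_m\in\mathbb Z_q$ into $r$ shares, uniform subject to their sum. The multiset of all shares is within total variation distance $m\sqrt{2q\,2^{-r}}$ of the multiset obtained from the inputs $(\sum_ja_j,0,\dots,0)$.

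*Proof.* Consider two inputs, and let $U$ be uniform on $\{z\in\mathbb Z_q^{2r}:\sum_j z_j=a_1+a_2\}$. The randomly ordered shares have density $q\Pr_S[\sum_{j\in S}z_j=a_1]$ with respect to $U$, where $S$ is a uniform $r$-subset of $[2r]$.

If $S'\notin\{S,S^c\}$, then $\mathbf 1_S,\mathbf 1_{S'},\mathbf 1$ are linearly independent. The two subset sums are then independent and uniform under $U$. So the density has variance at most $2q/\binom{2r}r\le2q\,2^{-r}$, and the distance to $U$ is at most $\frac12\sqrt{2q\,2^{-r}}$.

Replacing $(a_1,a_2)$ by $(a_1+a_2,0)$ therefore changes the law by at most $\sqrt{2q\,2^{-r}}$. Repeat for $a_3,\dots,a_m$. ∎

### 3.3 From a noisy histogram to a shuffle protocol

Let $\mathcal Y$ be a finite alphabet, and let $\Phi$ be an integer matrix with columns $\phi_y\in\mathbb Z^N$ for $y\in\mathcal Y$. An *encoder* maps $x\in\mathbb B$ to a random histogram $H(x)\in\mathbb Z_{\ge0}^{\mathcal Y}$. Given scales $\lambda_y$ and $s$, define the *ideal mechanism*
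$$\mathcal M(x)=\big(H(x)+Z,\ \Phi H(x)+G\big).$$
Here $Z_y$ is discrete Laplace of scale $\lambda_y$ and $G\sim\mathcal N(0,s^2I_N)$, all independent.

**Proposition 8.** Assume the following.

- $\log n\le\ell\le n^{1/3}$.
- The numbers $|\mathcal Y|,N,s,\lambda_y$ lie in $[1,n^4]$, and the entries of $\Phi$ lie in $[-n^4,n^4]$.
- Each $\phi_y$ has at most $\ell\lambda_y$ nonzero entries.
- $\mathcal M(x)\approx_{\varepsilon,\delta'}\mathcal M(x')$ for all $x,x'\in\mathbb B$, where $\varepsilon\le1$.

Then there is an $(\varepsilon,\delta'+o(\delta))$-private shuffle protocol whose analyzer obtains
$$\sum_i\Phi H(x_i)+\Gamma.$$
The noise $\Gamma$ is centered and independent of the encodings, and $\mathbb E\|\Gamma\|^2\le(1+o(1))Ns^2$. Each user sends the multiset $H(x_i)$ and, in expectation,
$$O\Big(\frac{\ell^4}n\Big(N+\sum_y\lambda_y\Big)\Big)\tag{9}$$
further messages.

Note that the histogram noise $Z$ costs messages but no accuracy.

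*Proof.* Put $h=\lceil\ell^2\rceil$, $h_0=\lfloor(1-\ell^{-1/4})h\rfloor$ and $\kappa=1/\lceil\delta^{-10}\rceil$. Write $[\cdot]$ for rounding to the nearest multiple of $\kappa$.

**Protocol.** To *contribute* $a\in\kappa\mathbb Z$ to coordinate $j$, a user splits $a/\kappa \bmod q$ into $r$ shares and sends them tagged with $j$. There is one job for each symbol and one for each coordinate. Each user sends $H(x_i)$ and independently takes each job with probability $h/n$.

- *Job for symbol $y$.* Let $\bar z_y=\lceil h\lambda_y\rceil$. Draw a discrete Laplace variable $z$ of scale $\lambda_y$, and reset it to $0$ if $|z|>\bar z_y$. Send $\bar z_y+z$ copies of $y$. For each $j$ in the support of $\phi_y$, contribute $-(\bar z_y+z)(\phi_y)_j$ to coordinate $j$.
- *Job for coordinate $j$.* Draw $g\sim\mathcal N(0,s^2/h_0)$, and reset it to $0$ if $|g|>s$. Contribute $[g]$ to coordinate $j$.

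The number of contributions and the sum of their absolute values are always at most $n^{O(1)}$. So a prime $q=n^{O(1)}/\kappa$ prevents wraparound. Some $r=O(\ell)$ makes the distance in Lemma 7, summed over all coordinates, $o(\delta)$.

A symbol job sends $O(\ell^2\lambda_y)$ messages, and a coordinate job sends $O(\ell)$. This gives (9).

**Accuracy.** Let $\tilde H$ be the histogram of received symbols. The analyzer adds $\Phi\tilde H$ to the vector of contribution totals. The symbol jobs cancel exactly, leaving
$$\Sigma=\sum_i\Phi H(x_i)+\Gamma,$$
where $\Gamma$ collects the coordinate jobs. Each coordinate of $\Gamma$ has $h$ terms in expectation. These terms are independent and symmetric, with second moment at most $(s/\sqrt{h_0}+\kappa)^2$. The claims about $\Gamma$ follow.

**Privacy.** Consider datasets differing at user $1$. Condition on the assignment of jobs, which is independent of the data. By Chernoff's bound, except with probability $n^{O(1)}e^{-\ell^{3/2}/2}=o(\delta)$, every symbol job is taken at least once and every coordinate job at least $h_0$ times. Assume this holds.

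By Lemma 7, the view can be simulated within distance $o(\delta)$ from $\tilde H$ and the contribution totals. The totals equal $\Sigma-\Phi\tilde H$. It therefore suffices to prove privacy of $(\tilde H,\Sigma)$.

Designate one instance of each symbol job and $h_0$ instances of each coordinate job. Condition on the draws in all other instances and on the other users' encodings. Up to a fixed translation, $(\tilde H,\Sigma)$ is now
$$\big(H(x_1)+Z',\ \Phi H(x_1)+\Gamma'\big),$$
where $Z'$ and $\Gamma'$ come from the designated instances. Resets in these instances have total probability $n^{O(1)}e^{-\Omega(\ell^2)}=o(\delta)$, so we may omit them. Then $Z'$ has the law of $Z$.

Each coordinate of $\Gamma'$ has the form
$$\sum_{a\le h_0}[g_a]=\Big[g_1+\sum_{a\ge2}[g_a]\Big].$$
Given $g_2,\dots,g_{h_0}$, the quantity in the outer bracket is a Gaussian of variance $s^2/h_0$. It differs from $\sum_ag_a$ by a shift of at most $h_0\kappa$. Hence $\Gamma'$ is within distance $Nh_0^{3/2}\kappa=o(\delta)$ of $[G]$.

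Finally, $\Phi H(x_1)$ is integral, so $\Phi H(x_1)+[G]=[\Phi H(x_1)+G]$. The pair is thus within distance $o(\delta)$ of a post-processing of $\mathcal M(x_1)$. ∎

## 4. Proof of Theorem 2

Fix an integer $t\ge20/\eta$ and put $\zeta=1/t$. Implied constants may depend on $\zeta$. Take $C$ large enough that $\ell^{20}\le n^\zeta$ and $\mathcal E\le\zeta n$.

### 4.1 The encoder

Let $\Delta=\sqrt{\zeta\mathcal E/(nd)}$, so that $\Delta\sqrt d\le\zeta$. Round each coordinate of $x/\Delta$ randomly and without bias to an adjacent integer. The result $m\in\mathbb Z^d$ satisfies
$$\mathbb E[\Delta m]=x,\qquad\mathbb E\|\Delta m-x\|^2\le\frac{\zeta\mathcal E}{4n},\qquad\|\Delta m\|\le1+\zeta.\tag{10}$$

Put $B=2^t$ and $J=\lceil\log_B(1/(\Delta\sqrt d))\rceil$. Write
$$m=m^{\rm lo}+B^Jm^{\rm hi},\qquad m^{\rm lo}\in\{0,\dots,B^J-1\}^d.$$
Then $\|m^{\rm hi}\|\le B^{-J}\|m\|+\sqrt d\le3\sqrt d$.

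**Low part.** Let $b=\lfloor(1-2\zeta)\log n/\log(2B)\rfloor$. Since $2^b\le n^\zeta$,
$$(2B)^b\le n^{1-2\zeta},\qquad B^b\ge n^{1-3\zeta}/(2B).\tag{11}$$

Arrange the $dJ$ base-$B$ digits of $m^{\rm lo}$ into $S=\lceil dJ/b\rceil$ blocks $z_1,\dots,z_S\in\{0,\dots,B-1\}^b$, padding with zeros. Then $m^{\rm lo}=\sum_jM_jz_j$ for fixed integer matrices $M_j$. Each column of $M_j$ has at most one nonzero entry, the place value of the corresponding digit. Note that $S=O(d)$, because $J=O(\log n)$.

Partition the blocks into $T=\lceil S/t\rceil$ groups of size at most $t$. For each group $g$, draw an independent uniform mask $u\in\{0,\dots,B-1\}^b$. Send
$$(\mathrm{data},j,z_j+u)\quad\text{for each }j\in g,\qquad\text{and}\qquad(\mathrm{mask},g,u).$$
The addition is over the integers. The alphabet contains $(\mathrm{data},j,v)$ for all $v\in\{0,\dots,2B-1\}^b$, and all mask symbols. Define
$$\phi_{(\mathrm{data},j,v)}=M_jv,\qquad\phi_{(\mathrm{mask},g,u)}=-\sum_{j\in g}M_ju.$$
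The masks cancel, so the columns of the sent symbols sum to $m^{\rm lo}$. Give all these symbols the scale
$$\lambda_{\rm lo}=\ell\big(1+\sigma\sqrt{d/B^b}\big)=O(\ell\, n^{3\zeta/2}),$$
where the estimate uses (11) and $d\sigma^2\le n$.

**High part.** Let $c=\lfloor\frac14\log_8n\rfloor$. Cut $m^{\rm hi}$ into $\lceil d/c\rceil$ blocks of at most $c$ coordinates. Write each block $a$ as a sum of $\lceil\|a\|_1/c\rceil$ integer vectors of $\ell_1$-norm at most $c$. Send each of these vectors, tagged with its block. Its column is $B^J$ times the vector, placed in that block.

Each block has at most $2^c\binom{2c}c\le n^{1/4}$ possible symbols. Since $\|m^{\rm hi}\|_1\le3d$, at most $4d/c+1$ symbols are sent. Their histogram satisfies
$$\|H^{\rm hi}\|_2^2\le\sum_{\text{blocks }a}\|a\|_1^2\le9cd.\tag{12}$$
Give these symbols the scale $\lambda_{\rm hi}=\ell\sigma\sqrt d\le\ell\sqrt n$.

Altogether $\Phi H(x)=m$. Set $N=d$ and
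$$s=\frac{1+\zeta}\Delta\sqrt{\frac{(1-\eta)\mathcal E}d}=\Theta(\sqrt n).$$
The alphabet has $O(n^2)$ symbols. Each column has $O(\log n)$ nonzero entries, each of size $O(\sqrt n\log n)$. All scales are at least $\ell$. So the size conditions of Proposition 8 hold.

### 4.2 Privacy

Condition on $m$. The two components of $\mathcal M(x)$ are then independent, because $\Phi H=m$ does not depend on the masks. We show that $H+Z$ is close to $Z$ in the sense of Lemma 6.

Consider a group $g$. Each mask $u$ selects a set of at most $t+1$ symbols. These sets are disjoint for different masks, since each map $u\mapsto z_j+u$ is injective. Let $L_u$ be the likelihood ratio for adding the set selected by $u$ to $Z$. By disjointness, the $L_u$ are independent under the law of $Z$.

The likelihood ratio of the whole group is $1+W_g$, where
$$W_g=B^{-b}\sum_u(L_u-1).$$
By (8) and independence, $|W_g|\le\frac12$ and $W_g$ is $4(t+1)^2/(\lambda_{\rm lo}^2B^b)$-subgaussian. Summed over the $T=O(d)$ groups, these parameters total $O(1/(\ell^2\sigma^2))$.

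Treat each high symbol as a separate factor. By (12), its shift divided by its scale is at most $3\sqrt c/(\ell\sigma)\le\frac14$. By (8) and (12), these factors contribute at most $36cd/\lambda_{\rm hi}^2=O(1/(\ell\sigma^2))$ in total.

Thus, for every $m$, the law of $H+Z$ is $O(1/(\ell\sigma^2))$-close to that of $Z$. By Lemma 6, the histogram components for any two values of $m$ are related by $\approx_{o(\varepsilon),3\delta^2}$.

The second component, multiplied by $\Delta/(1+\zeta)$, is the Gaussian mechanism of the hypothesis applied to $\Delta m/(1+\zeta)\in\mathbb B$. Composing, and then averaging over the rounding, we get
$$\mathcal M(x)\approx_{\varepsilon,\,(1-\eta)\delta+3\delta^2}\mathcal M(x').$$
Proposition 8 now gives an $(\varepsilon,\delta)$-private protocol for large $n$.

### 4.3 Error and cost

The analyzer multiplies its result by $\Delta$. By (10), this estimate is unbiased and has error at most
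$$\zeta\mathcal E/4+(1+o(1))(1+\zeta)^2(1-\eta)\mathcal E\le(1-\eta/2)\mathcal E.$$

The encoder sends at most $k_0=S+T+4d/c+1$ messages. We have $J\log B\le\frac12\log(n/\mathcal E)+O(1)$, and (11) gives $b\log B\ge(1-4\zeta)\log n$ for large $n$. Therefore
$$k_0\le\frac{1+\zeta}{1-4\zeta}\cdot\frac{d\big(\frac12\log(n/\mathcal E)+O(1)\big)}{\log n}+3+\zeta.$$
The overhead (9) is of order at most
$$\frac{\ell^4}n\big(d+k_0n^{1-2\zeta}\lambda_{\rm lo}+k_0n^{1/4}\lambda_{\rm hi}\big)=O\big(k_0\,\ell^5n^{-\zeta/2}\big)=o(k_0).$$

The $O(1)$ term in the bound on $k_0$ depends only on $\zeta$, while $n/\mathcal E\ge C$. For large $C$, the total cost is therefore at most $(1+\eta)R/\log n+4$. ∎

## 5. Proof of Theorem 3

We use Kashin's representation in the following form [15]. There is an absolute constant $K\ge1$ such that, for every $d$ and $N=2d$, some $U\in\mathbb R^{d\times N}$ with orthonormal rows has this property: every $x\in\mathbb B$ equals $Ua$ for some $a$ with $\|a\|_\infty\le K/\sqrt N$.

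Implied constants may depend on $A$. Put $\rho=n^2/\mathcal E\in[\ell^{24},An]$, and set
$$B=\lceil K\sqrt A\,\rceil,\qquad\Delta=\frac K{B\sqrt N},\qquad p=\min\Big(1,\frac{4K^2n}{\mathcal E}\Big),$$
$$b=\Big\lfloor\frac{\log\rho}{4\log(2B+1)}\Big\rfloor,\qquad s=\frac{pB\sqrt{\mathcal E}}{2K},\qquad\lambda=\ell(1+p\sigma\sqrt d).$$
Since $p\ge n/(A\mathcal E)$, we have
$$np\ge\rho/A,\qquad p^2\mathcal E\ge\rho/A^2.\tag{13}$$

**Encoder.** Write $x=Ua$ as above. Round $a/\Delta$ coordinatewise and without bias to $m\in\{-B,\dots,B\}^N$. Cut $m$ into $T=\lceil N/b\rceil$ blocks $m_j$ of length at most $b$. Independently for each $j$, send $(j,m_j)$ with probability $p$.

The column of the symbol $(j,v)$ is $v$ placed in block $j$, and every symbol has scale $\lambda$. The alphabet has at most $T\rho^{1/4}$ symbols. The size conditions of Proposition 8 follow from (13), $\ell^{24}\le\rho\le An$ and $d\sigma^2\le n^2$.

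**Error.** The analyzer applies $(\Delta/p)U$ to its result, which gives an unbiased estimate. Since $U$ is a contraction, the errors due to sampling, rounding and $\Gamma$ total at most
$$n\Big(\frac1p-1\Big)K^2+\frac{nK^2}{4B^2}+(1+o(1))\frac{\Delta^2Ns^2}{p^2}\le\Big(\frac34+o(1)\Big)\mathcal E.$$

**Privacy.** Condition on $m$, and let $Q$ be the law of $(Z,G)$. Both $Q$ and the ideal mechanism factor over the blocks. In block $j$ the likelihood ratio is
$$1+p\,(L_je^{\xi_j}-1).$$
Here $L_j$ is the ratio for a unit shift of one Laplace variable, so $|\log L_j|\le1/\lambda$. The Gaussian part is $\xi_j=\mu_jg_j-\mu_j^2/2$, where $\mu_j=\|m_j\|/s$ and $g_j$ is standard normal under $Q$. By (13),
$$\mu_j^2\le\frac{4K^2b}{p^2\mathcal E}=O(\ell^{-23}),\qquad\sum_j\mu_j^2\le\frac{8K^2d}{p^2\mathcal E}.$$

Replace $\xi_j$ by $\tilde\xi_j=\xi_j\mathbf 1\{|\xi_j|\le1/8\}$. Under the unshifted and shifted Gaussians, $\xi_j$ has laws $\mathcal N(-\mu_j^2/2,\mu_j^2)$ and $\mathcal N(\mu_j^2/2,\mu_j^2)$. The event $|\xi_j|>1/8$ has the same probability under both, so $e^{\tilde\xi_j}$ is still a likelihood ratio. That probability is at most $e^{-\ell^2}$. The replacement therefore changes the full law by at most $Te^{-\ell^2}=o(\delta)$.

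Now $W_j=p(L_je^{\tilde\xi_j}-1)$ is centered under $Q$ and satisfies
$$|W_j|\le\tfrac12,\qquad|W_j|\le2p\big(\lambda^{-1}+\mu_j+\mu_j|g_j|\big).$$
By the standard equivalence between tail and moment-generating-function bounds [18, Proposition 2.5.2], $W_j$ is $C_1p^2(\lambda^{-2}+\mu_j^2)$-subgaussian for an absolute constant $C_1$. These parameters sum to at most
$$C_1\Big(\frac{2dp^2}{\lambda^2}+\frac{8K^2d}{\mathcal E}\Big)\le\frac{C_1}{\sigma^2}\Big(\frac2{\ell^2}+\frac{8K^2}{C_0}\Big)\le\frac1{400\sigma^2},$$
once the absolute constant $C_0$ and $n$ are large.

By Lemma 6, after averaging over the rounding, $\mathcal M(x)\approx_{\varepsilon,o(\delta)}\mathcal M(x')$. Proposition 8 gives an $(\varepsilon,\delta)$-private protocol.

**Cost.** The encoder sends $pT$ messages in expectation. Using (13) and $\sigma\sqrt d/n\le\rho^{-1/2}$, the overhead (9) is
$$O\Big(\frac{\ell^4T\rho^{1/4}\lambda}n\Big)=pT\cdot O\Big(\ell^5\rho^{1/4}\Big(\frac1{np}+\frac{\sigma\sqrt d}n\Big)\Big)=pT\cdot O(\ell^5\rho^{-1/4})=o(pT).$$
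Finally,
$$pT\le1+\frac{2pd}b=O\Big(1+\frac{nd}{\mathcal E\log\rho}\Big).\qquad∎$$

## 6. A fixed number of messages

The formal model of [1] has every user send exactly $k$ messages. Theorem 1 covers this model directly. The upper bounds transfer as follows, possibly losing exact unbiasedness.

**Proposition 9.** Let $k\ge1$ be the cost bound of Theorem 2 or Theorem 3, and fix $\eta'>0$. For large $n$, the same privacy and error guarantees can be achieved with a fixed number of messages per user that is at most
$$(1+\eta')k+O(\ell^{10}/\varepsilon^2).$$

*Proof.* In Section 4 we have $d=O(k\ell)$, and in Section 5 we have $p^2d=O(k\ell)$. In both cases every scale is $O(\ell^{3/2}\sigma\sqrt k)$. Each job therefore sends $O(\ell^{7/2}\sigma\sqrt k)$ messages.

A user's jobs and sampling decisions are independent, and the encoder of Section 4 never sends more than $k_0$ messages. Fix a large constant $C'$. By Bernstein's inequality, except with probability $\delta^{C'}$, a user sends at most
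$$(1+\eta'/2)k+O(\ell^{9/2}\sigma\sqrt k)\le(1+\eta')k+O(\ell^9\sigma^2)$$
messages. Let a user who would exceed this cap send nothing.

This changes the view by at most $n\delta^{C'}=o(\delta)$ in total variation. Outputs are bounded by $n^{O(1)}$, so the error changes by $o(1)$. Both protocols have enough slack in privacy and error to absorb these changes.

Finally, pad every user's messages up to the cap with a dummy symbol. The total number of dummies is determined by the rest of the view, so padding does not affect privacy. ∎

In particular, for constant $\varepsilon$ and $\delta=n^{-O(1)}$, Corollary 4 holds in the fixed-message model up to an additive $O(\log^{10}n)$.
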